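\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SQ}{\mathcal{Q}}
\newcommand{\SW}{\mathcal{W}}
\newcommand{\SL}{\mathcal{L}}
\newcommand{\SN}{\mathcal{N}}
\newcommand{\SU}{\mathcal{U}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\IP}[2]{\langle #1, #2\rangle}
\newcommand{\vn}[1]{\lVert #1 \rVert}

\begin{document}

\title{Convergence theory for fourth-order curvature flows near spheres in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a family of fourth-order flows of closed submanifolds that contains Chen's flow, the Willmore flow and the surface diffusion flow. For surfaces, each of these is known to become spherical if the initial Willmore energy is close to its minimum. We prove the corresponding theorem in every dimension $n\ge3$ and every codimension, for the scale-invariant energy $\int|H|^n\,d\mu$. The exponent $n$ cannot be lowered. Following an idea of Cooper, Wheeler and Wheeler for curves, we control the long-time behaviour by showing that near spheres the power $4/n$ of the area is convex in time under Chen's flow. Its velocity is scale-invariant and is a Lyapunov function for the whole family. To reach the region where this convexity holds, we prove a smoothing theorem that assumes only Reifenberg flatness of the initial data.
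\end{abstract}

\maketitle

\section{Introduction}

In \cite{KS01}, Kuwert and Sch\"atzle showed that the Willmore flow of a closed surface converges to a round sphere if its initial energy is close to that of a sphere. Results of the same kind followed for the surface diffusion flow \cite{W12} and for Chen's flow $\partial_tf=-\Delta^2f$ \cite[Theorem 4]{BWW}, under which the surface shrinks to a round point. Up to tangential motion, all three flows belong to the family
\begin{equation}\label{F}\tag{F}
\partial_tf=-\Delta^\perp H+a\,A_{ij}\IP{A^{ij}}{H}+b\,|H|^2H\,.
\end{equation}
Here $f:M^n\times[0,T)\to\R^N$ is a smooth family of immersions of a closed connected manifold, $A$ is the second fundamental form, $H=\Delta f$ is the mean curvature vector, and $\Delta^\perp$ is the Laplacian of the normal bundle. Chen's flow has $(a,b)=(1,0)$ and the surface diffusion flow has $(a,b)=(0,0)$. The Willmore flow, by which we mean the gradient flow of $\frac12\int|H|^2\,d\mu$, has $(a,b)=(-1,\frac12)$.

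The three theorems are for $n=2$ only. Their proofs rest on the $L^2$-norm of the tracefree second fundamental form, which is scale-invariant in no other dimension; the introduction of \cite{CWW} names this as the obstacle to a general result. For $n\ge3$ there are lifespan theorems in certain dimensions \cite{BWW,FHT}. There are also stability theorems for data that are small graphs over a sphere or a plane, in norms at least as strong as the Lipschitz norm \cite{EMS,KL,LSS}. To our knowledge, convergence to a round shape under a critical integral condition has not been proved for any of the three flows when $n\ge3$.

We prove such a theorem here. The energy we use is
\[
\SW(f)=\int_M|H|^n\,d\mu\ \ge\ n^n\omega_n\,,
\]
where $\omega_n$ is the area of the unit $n$-sphere. It is scale-invariant, and it is the Willmore energy when $n=2$. The lower bound is due to Chen \cite{Chen} and is attained by round spheres. Under \eqref{F} a round $n$-sphere stays round, and its radius satisfies
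\[
r^4(t)=r^4(0)-4nct\,,\qquad\text{where}\quad c=n(a+nb)\,.
\]
For Chen's flow $c=n$, for the Willmore flow $c=n(n-2)/2$, and for the surface diffusion flow $c=0$.

Our control of the long-time behaviour comes from Cooper, Wheeler and Wheeler \cite{CWW}. They observed that for Chen's flow of closed curves the fourth power of length has a scale-invariant velocity, and that near circles this power is convex in time. The velocity is then a monotone quantity that survives rescaling. (Miura and Wheeler \cite{MW} treat the analogue of the whole family \eqref{F} for curves.) In dimension $n$ we replace length by the area radius $R$, and set
\[
R=\Big(\frac{\mu(M)}{\omega_n}\Big)^{1/n}\,,\qquad
\SQ=R^4\fint_M|\nabla^\perp H|^2+|\IP AH|^2\,d\mu\,.
\]
Under Chen's flow $(R^4)'=-\frac4n\SQ$. We show that $R^4$ is convex near spheres, and that the same functional $\SQ$ decreases near spheres under every flow \eqref{F} with $c\ge0$. This leads to our main result.

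\begin{thm}\label{TMmain}
Let $n\ge3$, $N>n$ and $c\ge0$. There is an $\varepsilon_1>0$, depending only on $n,N,a,b$, with the following property. Suppose $f:M^n\times[0,T)\to\R^N$ is a maximal solution of \eqref{F} with
\[
\int_M|H|^n\,d\mu\,\bigg|_{t=0}<n^n\omega_n+\varepsilon_1\,.
\]
\begin{enumerate}
\item[(i)] If $c>0$, then $T<\infty$ and $f(M,t)$ converges to a point $\SO\in\R^N$. The rescaled immersions
\[
(4ncT)^{-\frac14}e^{s}\big(f(\cdot,T-Te^{-4s})-\SO\big)
\]
converge smoothly and exponentially fast, as $s\to\infty$, to an embedding onto a unit $n$-sphere centred at the origin.
\item[(ii)] If $c=0$, then $T=\infty$ and $f(\cdot,t)$ converges smoothly and exponentially fast to an embedding onto a round $n$-sphere.
\end{enumerate}
For Chen's flow, $R^4$ is moreover convex on $[T/2,T)$.
\end{thm}

The theorem is false if $\SW$ is replaced by the scale-invariant $L^p$-norm of $H$ for any $p<n$ (Proposition \ref{PNsharp}). It also shows that the condition on $\SQ$ used in \cite{CWW} forces a round point in dimensions three and four (Corollary \ref{CYlow}), which is not so in higher dimensions. The constant $\varepsilon_1$ comes from compactness and is not explicit.

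Because $W^{2,n}$ does not embed in $W^{1,\infty}$, our hypothesis does not present the initial data as a small Lipschitz graph. We therefore need a way to start the flow from rougher information. Call an immersion $f$ \emph{$(\eta,\rho)$-flat} if, for each $x\in f(M)$ and $0<r\le\rho$, the set $f(M)\cap B_r(x)$ lies within distance $\eta r$ of some affine $n$-plane.

\begin{thm}\label{TMflat}
For each $\delta>0$ there is an $\eta>0$, depending only on $\delta,n,N,a,b$, with the following property. Suppose $f:M^n\times[0,T)\to\R^N$ is a maximal solution of \eqref{F} whose initial data is $(\eta,\rho)$-flat. Then $T>\eta\rho^4$ and
\[
|\nabla^jA|\le\delta\,t^{-\frac{j+1}4}\qquad\text{for }0\le j\le3\text{ and }0<t\le\eta\rho^4\,.
\]
\end{thm}

The closest earlier results are those of Hershkovits \cite{H17} on the mean curvature flow of Reifenberg sets and of Koch and Lamm \cite{KL} on fourth-order flows of Lipschitz graphs. We borrow from \cite{KL} the use of Duhamel's formula in scale-invariant norms.

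We also use a sharp lower bound for $\int|H|^2\,d\mu$ (Proposition \ref{PNsharpL2}). We claim no priority for this inequality; compare the sharp $L^2$ Michael--Simon inequality of Case and Mengesha \cite{CM}. It yields the lifespan bound for Chen's flow that was expected in \cite[Remark 1]{BWW}.

Section \ref{Sevo} records the evolution equations and the regularity theory we need. In Section \ref{Sest} we prove the convexity estimate and deduce convergence for flows that are already smoothly close to a sphere. Section \ref{Sflat} contains the proof of Theorem \ref{TMflat}. In Section \ref{Sasym} we show that the energy condition leads into the situation of Section \ref{Sest}, which completes the proof of Theorem \ref{TMmain}. The appendix proves Proposition \ref{PNsharpL2}.

\section{Evolution equations and local existence}\label{Sevo}

Throughout, $n\ge3$. Constants may depend on $n,N,a,b$ without mention, and may change from line to line. Written for a normal graph, \eqref{F} is a quasilinear parabolic system. Each smooth initial immersion therefore has a unique maximal smooth solution (see for instance \cite[Theorem 1]{BWW}).

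\begin{lem}\label{LMarea}
Suppose $f$ evolves by \eqref{F}. Then
\[
(R^4)'=-\frac4nR^4\fint_M|\nabla^\perp H|^2+a|\IP AH|^2+b|H|^4\,d\mu\,.
\]
In particular $(R^4)'=-\frac4n\SQ$ for Chen's flow.
\end{lem}
\begin{proof}
Use $\partial_t\,d\mu=-\IP H{\partial_tf}\,d\mu$ and integrate by parts.
\end{proof}

We need two graphical forms of the flow. First let $f$ be the graph of a map $u$ from a domain in $\R^n$ to $\R^{N-n}$. The linear map $(X',X'')\mapsto X''-Du\,X'$ annihilates tangent vectors. Applying it to \eqref{F} gives
\begin{equation}\label{EQplane}
\partial_tu=-g^{ij}g^{kl}u_{ijkl}+B\,,\qquad g_{ij}=\delta_{ij}+\IP{u_i}{u_j}\,.
\end{equation}
Here $B$ is a sum of contractions of $D^2u\otimes D^3u$ and of $D^2u\otimes D^2u\otimes D^2u$, with coefficients smooth in $Du$.

Next let $S$ be the unit sphere in $\R^{n+1}\times\{0\}\subset\R^N$. For a small map $\phi=(v,w):S\to\R\times\R^{N-n-1}$ put
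\[
f_\phi(x)=(1+v(x))\,x+w(x)\,.
\]
Let $r(t)=(1-4nct)^{1/4}$ and $d\tau=r^{-4}dt$. If $f$ solves \eqref{F}, then $f/r$ moves, with respect to $\tau$, by the right side of \eqref{F} plus $nc$ times the position vector. When $f/r$ parametrises $f_\phi(S)$, we write this equation as
\begin{equation}\label{EQsphere}
\partial_\tau\phi=Z(\phi)\,,\qquad Z(0)=0\,.
\end{equation}
The operator $Z$ is a polynomial in $\nabla^2\phi,\nabla^3\phi,\nabla^4\phi$ with coefficients smooth in $(x,\phi,\nabla\phi)$. If $\nabla^k\phi$ is given weight $k-1$, every monomial has weight at most three.

\begin{lem}\label{LMlin}
To first order in $\phi$ we have $\nabla^\perp H=\nabla(\Delta+n)v\,x+\nabla(\Delta+n)w$. The linearisation $\SL=DZ(0)$ acts on spherical harmonics with $-\Delta\phi=\lambda\phi$ by
\begin{equation}\label{EQlin}
\SL(v,w)=\Big(\big[nc-(\lambda-n)(\lambda+3c)\big]v\,,\ -(\lambda-n)(\lambda+c)\,w\Big)\,.
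\end{equation}
\end{lem}
\begin{proof}
Suppose $w=0$, and write $H=-h\nu$ with $\nu$ the outer normal in $\R^{n+1}$. The speed is $(\Delta h-a|A|^2h-bh^3)\nu$. The first variations are $\dot h=-(\Delta+n)v$ and $(|A|^2)^{\displaystyle\cdot}=2\dot h$. Hence the speed varies by $(\Delta-3c)\dot h$, and the dilation term adds $ncv$.

Suppose $v=0$. To first order the metric does not change, $A_{ij}=-g_{ij}x+\nabla_{ij}w$, $H=-nx+\Delta w$, and $(\partial_ix)^\perp=-\partial_iw$. It follows that
\[
\nabla^\perp H=\nabla(\Delta+n)w\,,\qquad \Delta^\perp H=\Delta(\Delta+n)w\,,\qquad aA_{ij}\IP{A^{ij}}H+b|H|^2H=cH\,.
\]
So $\SL w=-\Delta(\Delta+n)w+c\Delta w+ncw$.
\end{proof}

The following standard estimate also characterises the maximal time.

\begin{lem}\label{LMreg}
Suppose $f$ solves \eqref{F} on $[t_0-r^4,t_0]$, with $|\nabla^jA|\le r^{-j-1}$ there for $0\le j\le3$. Then $|\nabla^mA|\le C_mr^{-m-1}$ at time $t_0$ for every $m$. If a maximal solution has $T<\infty$, then $\max_{j\le3}|\nabla^jA|$ is unbounded on $M\times[0,T)$.
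\end{lem}
\begin{proof}
Scale so that $r=1$. The speed and its first derivative are bounded, so points and tangent planes move at a bounded rate. Near any point the solution is therefore a graph over a parabolic cylinder of definite size, with $|Du|\le1$ and with $D^ku$ bounded for $k\le5$. By \eqref{EQplane} the function $\partial_tu$ is bounded. By interpolation the derivatives of order at most four are then H\"older continuous in time as well as in space. The interior Schauder estimates \cite{Ei}, applied to \eqref{EQplane} and its derivatives, bound all derivatives on a smaller cylinder.

If $\max_{j\le3}|\nabla^jA|$ were bounded up to $T<\infty$, these estimates would make $f(\cdot,t)$ converge smoothly to an immersion, and the solution could be continued.
\end{proof}

\section{Fundamental estimates and contraction to a point}\label{Sest}

We begin by identifying the least value of $\SQ$. The first statement below is proved in the appendix. The second is Almgren's characterisation of spheres \cite{Alm}; see also \cite{San}.

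\begin{prop}\label{PNsharpL2}
Every closed connected immersed submanifold satisfies $R^2\fint_M|H|^2\,d\mu\ge n^2$.
\end{prop}

\begin{thm}[Almgren]\label{TMalm}
Let $V$ be a nonzero, compactly supported integral $n$-varifold in $\R^N$ with $\vn{\delta V}\le n\vn V$. Then its mass is at least $\omega_n$. Equality holds only for a unit $n$-sphere of multiplicity one in an $(n+1)$-dimensional affine subspace.
\end{thm}

\begin{cor}\label{CYQ}
Every closed connected immersed submanifold satisfies
\begin{equation}\label{EQQlow}
\SQ\ge n^3+R^4\fint_M|\nabla^\perp H|^2\,d\mu\,.
\end{equation}
Every Chen flow has $T\le R(0)^4/(4n^2)$, with equality only for round spheres.
\end{cor}
\begin{proof}
The trace of $\IP AH$ is $|H|^2$, so $|\IP AH|^2\ge|H|^4/n$. The Cauchy--Schwarz inequality and Proposition \ref{PNsharpL2} give $R^4\fint|H|^4\ge n^4$, and \eqref{EQQlow} follows. By Lemma \ref{LMarea}, $(R^4)'\le-4n^2$ under Chen's flow. Equality in the lifespan bound forces $\SQ\equiv n^3$. Then $|H|\equiv n/R$, and Theorem \ref{TMalm} applies.
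\end{proof}

Let $\SU(\beta)$ be the set of embeddings whose image is similar to $f_\phi(S)$ for some $\phi$ that satisfies $\vn\phi_{C^5}\le\beta$ and is $L^2$-orthogonal to the spherical harmonics of degree zero and one. Those harmonics are exactly the variations of $S$ produced by dilations, translations and rotations. By the implicit function theorem, every graph that is small enough in $C^6$ therefore lies in $\SU(\beta)$. Likewise, for small $\beta$, every smooth embedding close enough to a member of $\SU(\beta/2)$ lies in $\SU(\beta)$.

Fix $\beta_0>0$ small enough for this to hold when $\beta\le\beta_0$, and so that on $\SU(\beta_0)$ the scale factor $\varrho$ of the similarity satisfies $\frac12\le R^4/\varrho^4\le2$. On $\SU(\beta_0)$ we have
\begin{equation}\label{EQbasic}
|\nabla^jA|\le CR^{-j-1}\quad(j\le3)\,,\qquad |(R^4)'|\le C\,,\qquad \SQ-n^3\le C\vn\phi_{C^5}\,.
\end{equation}
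We write $\vn\phi_2^2=\fint_S|\phi|^2$. For Chen's flow, the next result says that $R^4$ is convex.

\begin{prop}\label{PNconvex}
Let $c\ge0$, and let constants $(B_m)_{m\ge0}$ be given. There is a $\beta_2\in(0,\beta_0]$ with the following property. Suppose $f$ solves \eqref{F}, and that at some time it lies in $\SU(\beta_2)$ with $\vn\phi_{C^m}\le B_m$ for all $m$. Then at that time
\begin{equation}\label{EQconvex}
\tfrac12\vn\phi_2^2\le\SQ-n^3\,,\qquad R^4\SQ'\le-\tfrac14(\SQ-n^3)\,.
\end{equation}
\end{prop}
\begin{proof}
Put $q(\phi)=\SQ(f_\phi)$. This is a smooth function near the origin of $C^3$, and $Z$ is a smooth map from a neighbourhood of the origin of $C^7$ to $C^3$. By \eqref{EQQlow} the origin minimises $q$. So $Dq(0)=0$ and the Hessian $q''$ of $q$ at the origin is nonnegative. Since $\SQ$ is invariant under similarities and reparametrisations, $\varrho^4\SQ'=Dq(\phi)[Z(\phi)]$.

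For $m$ large depending on $n$, interpolation gives $\vn\phi_{C^7}\le C\vn\phi_2^{5/6}\vn\phi_{C^m}^{1/6}$. Thus, for $\beta_2$ small, Taylor's theorem yields
\begin{equation}\label{EQtaylor}
\SQ-n^3=\tfrac12q''(\phi,\phi)+O\big(\vn\phi_2^{5/2}\big)\,,\qquad
\varrho^4\SQ'=q''(\phi,\SL\phi)+O\big(\vn\phi_2^{5/2}\big)\,,
\end{equation}
with constants that depend on $(B_m)$.

We now estimate the two quadratic forms. Only eigenvalues $\lambda\ge2(n+1)$ occur in $\phi$. Apply \eqref{EQQlow} to $f_{s\phi}$, divide by $s^2$ and let $s\to0$. By Lemma \ref{LMlin},
\begin{equation}\label{EQcoercive}
\tfrac12q''(\phi,\phi)\ge\fint_S|\nabla(\Delta+n)\phi|^2\ge\vn\phi_2^2\,.
\end{equation}
The form $q''$ is invariant under $O(n+1)$ and under $w\mapsto-w$. Spherical harmonics of different degrees span inequivalent irreducible representations of $O(n+1)$. Hence the components of $v$ and of $w$ of the various degrees are mutually $q''$-orthogonal. On each component, $\SL$ is multiplication by one of the numbers in \eqref{EQlin}. These are at most $-1$ when $\lambda\ge2(n+1)$ and $c\ge0$. Because $q''\ge0$, summing over the components gives
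\begin{equation}\label{EQsign}
q''(\phi,\SL\phi)\le-q''(\phi,\phi)\,.
\end{equation}

By \eqref{EQcoercive}, both error terms in \eqref{EQtaylor} are at most $\frac14q''(\phi,\phi)$ in absolute value once $\beta_2$ is small. Then $\frac12\vn\phi_2^2\le\SQ-n^3\le q''(\phi,\phi)$, and \eqref{EQsign} gives $\varrho^4\SQ'\le-\frac12q''(\phi,\phi)$. This proves \eqref{EQconvex}.
\end{proof}

The monotonicity of $\SQ$ traps the flow and identifies its limit.

\begin{thm}\label{TMtrap}
Let $c\ge0$ and $\ell>0$. There is a $\beta_1>0$ with the following property. Suppose $f$ is a maximal solution of \eqref{F} that lies in $\SU(\beta_1)$ throughout an interval $[t_1-\ell R(t_1)^4,t_1]\subset[0,T)$. Then $\SQ$ is nonincreasing on $[t_1,T)$, and conclusions (i) and (ii) of Theorem \ref{TMmain} hold.
\end{thm}
\begin{proof}
Suppose the flow remains in $\SU(\beta_0)$ from time $t_1-\ell R(t_1)^4$ up to a time $t\ge t_1$. Since $|(R^4)'|\le C$, there is an $\ell'=\ell'(\ell)>0$ such that this period contains $[t-\ell'R(t)^4,t]$, and $R\ge R(t)/2$ on that interval. By \eqref{EQbasic} and Lemma \ref{LMreg}, we obtain $\vn{\phi(t)}_{C^m}\le B_m$ for all $m$, with $B_m$ depending only on $m$ and $\ell$. Let $\beta_2$ be given by Proposition \ref{PNconvex} for these constants, and take $\beta_1\le\beta_2/2$.

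For as long as the flow stays in $\SU(\beta_2)$ after $t_1$, the functional $\SQ$ is nonincreasing, and so
\[
\tfrac12\vn{\phi(t)}_2^2\le\SQ(t_1)-n^3\le C\beta_1\,.
\]
If $\beta_1$ is small, interpolation with the bounds $B_m$ gives $\vn{\phi(t)}_{C^5}\le\beta_2/2$. By continuity the flow never leaves $\SU(\beta_2)$, and \eqref{EQconvex} holds on $[t_1,T)$.

Now let $\tau(t)=\int_{t_1}^tR^{-4}$. We claim that $\tau\to\infty$ as $t\to T$. If $T=\infty$, this follows from $R^4\le C(1+t)$. If $T<\infty$, then $\liminf_{t\to T}R=0$ by Lemma \ref{LMreg} and \eqref{EQbasic}. So $R^4\le C(T-t)$, and the claim follows again. From \eqref{EQconvex} we get $\SQ-n^3\le Ce^{-\tau/4}$. Interpolating once more,
\begin{equation}\label{EQdecay}
\vn\phi_{C^m}\le C_me^{-\tau/16}\qquad\text{for all }m\,.
\end{equation}

Let $\bar f=\fint_Mf\,d\mu$ and $\hat f=(f-\bar f)/R$. The three quantities
\[
(R^4)'+4nc\,,\qquad R^3\bar f'\,,\qquad \partial_\tau\hat f=R^3\big(\partial_tf-\bar f'-R'\hat f\big)
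\]
are invariant under dilations and translations. They depend smoothly on $\phi$, and they vanish on round spheres. By \eqref{EQdecay} they are $O(e^{-\tau/16})$, and so are all covariant derivatives of the last one in the metric induced by $\hat f$. Integrating in $\tau$, we find that these metrics, and then the maps $\hat f$, converge smoothly and exponentially fast. By \eqref{EQdecay} the limit is an embedding onto a unit sphere centred at the origin.

If $c>0$, then eventually $(R^4)'\le-2nc$. Hence $T<\infty$ and $R^4=4nc(T-t)(1+O(e^{-\tau/16}))$. In particular $\tau$ is comparable to $-\log(T-t)$ as $t\to T$. If $c=0$, then $\partial_\tau\log R=O(e^{-\tau/16})$. Hence $R$ converges to a positive limit, $T=\infty$, and $\tau$ is comparable to $t$. In both cases $|\partial_\tau\bar f|\le CRe^{-\tau/16}$. So $\bar f$ converges to a point $\SO$, with $|\bar f-\SO|\le CRe^{-\tau/16}$. Conclusions (i) and (ii) follow from $f=\bar f+R\hat f$.
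\end{proof}

\section{The flat case}\label{Sflat}

In this section we prove Theorem \ref{TMflat}. The main step is a uniqueness statement for solutions that attain their initial data only uniformly. We state it for the sphere as well as the plane, since both cases are needed.

\begin{lem}\label{LMunique}
For each $\Lambda$ there is a $\sigma_0>0$ with the following property. Let $0<t_0\le1$. Suppose $\phi$ is a smooth solution of \eqref{EQplane} on $\R^n\times(0,t_0]$, or of $\partial_t\phi=Z(\phi)$ on $S\times(0,t_0]$, such that
\[
|\phi|\le\sigma_0t^{\frac14}\,,\qquad|\nabla^k\phi|\le\Lambda t^{\frac{1-k}4}\quad\text{for }1\le k\le16\,.
\]
Then $\phi\equiv0$.
\end{lem}
\begin{proof}
Write the equation as $\partial_t\phi=\SL\phi+\SN$, where $\SL=-\Delta^2$ in the planar case. Let $\sigma=\sup t^{-1/4}|\phi|\le\sigma_0$. Interpolation between $C^0$ and $C^{16}$ gives
\[
|\nabla^k\phi|\le C\sigma^{\frac34}t^{\frac{1-k}4}\qquad\text{for }0\le k\le4\,,
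\]
where $C$ depends on $\Lambda$. The remainder $\SN$ vanishes to second order in $\phi$, and its monomials have weight at most three. Therefore $|\SN|\le C\sigma^{3/2}t^{-3/4}$ if $\sigma_0$ is small.

In both cases $\SL$ is $-\Delta^2$ plus terms of lower order with smooth coefficients. Its heat kernel is thus bounded in $L^1$ for times up to one \cite{Ei}. For $0<s<t\le t_0$, Duhamel's formula gives
\[
\vn{\phi(t)}_\infty\le C\vn{\phi(s)}_\infty+C\int_s^t\sigma^{\frac32}\theta^{-\frac34}\,d\theta\,.
\]
Letting $s\to0$ we obtain $\sigma\le C\sigma^{3/2}$. If $\sigma_0$ is small, this forces $\sigma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TMflat}]
We may assume that $\delta\le1$ is as small as we like. Put
\[
m(t)=\max_{0\le j\le3}\ \max_M\ t^{\frac{j+1}4}|\nabla^jA|\,.
\]
This function is continuous and $m(0)=0$. If $T<\infty$ it is unbounded, by Lemma \ref{LMreg}. So if the theorem fails, there are $\eta_i\to0$ and solutions $f_i$ with $(\eta_i,\rho_i)$-flat initial data for which $m$ first reaches $\delta$ at a time $t_i\le\eta_i\rho_i^4$.

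Rescale so that $t_i=1$. Then $\rho_i\ge L_i:=\eta_i^{-1/4}\to\infty$. Let $p_i$ be a point at which $m(1)$ is attained. After a rigid motion, $f_i(p_i,0)=0$, and the part of the initial image in $B_{L_i}(0)$ lies within $2\eta_iL_i$ of $\R^n\times\{0\}$. Note that $\eta_iL_i\to0$.

On $(0,1]$ the speed is at most $C\delta t^{-3/4}$. Together with Lemma \ref{LMreg}, applied with $r^4=t/2$, this gives
\begin{equation}\label{EQmove}
|f_i(p,t)-f_i(p,0)|\le C\delta t^{\frac14}\,,\qquad|\nabla^kA|\le C_kt^{-\frac{k+1}4}\quad\text{for all }k\,.
\end{equation}
Here and below the constants are independent of $\delta$ and $i$. Write $f_i=(f_i',f_i'')\in\R^n\times\R^{N-n}$, and define $s_i\to0$ by $\delta s_i^{1/4}=2\eta_iL_i$. For large $i$ we then have
\begin{equation}\label{EQheight}
|f_i''|\le C\delta t^{\frac14}\qquad\text{whenever }s_i\le t\le1\text{ and }|f_i|\le\tfrac34L_i\,.
\end{equation}

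Let $e=(e',e'')$ be a unit tangent vector at a point where $s_i\le t\le1$ and $|f_i|\le L_i/2$. Follow the geodesic in the direction $e$ for length $t^{1/4}$. Its acceleration in $\R^N$ is at most $\delta t^{-1/4}$, and it obeys \eqref{EQheight}. Taylor's formula therefore gives
\begin{equation}\label{EQtilt}
|e''|\le C\delta\,.
\end{equation}
Consider the map $(p,t)\mapsto(f_i'(p,t),t)$ on the set where $s_i\le t\le1$, $|f_i|<L_i/2$ and $|f_i'|<L_i/4$. For small $\delta$ it is a local diffeomorphism by \eqref{EQtilt}. By \eqref{EQheight} it is proper as a map to $B_{L_i/4}\times[s_i,1]$. So it is a covering of a simply connected set. The component that contains $(p_i,1)$ is therefore the graph of a solution $u_i$ of \eqref{EQplane} on $B_{L_i/4}\times[s_i,1]$.

By \eqref{EQmove}--\eqref{EQtilt} we have $|u_i|\le C\delta t^{1/4}$ and $|D^ku_i|\le C_kt^{(1-k)/4}$ for all $k\ge1$. A subsequence converges smoothly on compact subsets of $\R^n\times(0,1]$ to a solution with the same bounds. For small $\delta$ this limit vanishes, by Lemma \ref{LMunique}. Since the points $f_i(p_i,1)$ are bounded, $|\nabla^jA|(p_i,1)\to0$ for each $j$. This contradicts $m(1)=\delta$.
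\end{proof}

\section{Asymptotic behaviour of the pinched flow}\label{Sasym}

We first show that almost minimal energy implies flatness at all small scales. Let $b_n$ be the volume of the unit ball in $\R^n$. Besides Theorem \ref{TMalm}, we use three classical facts.
\begin{itemize}
\item The Michael--Simon inequality \cite{MS}: a domain $\Omega$ in an immersed submanifold satisfies $\mu(\Omega)^{1-1/n}\le C_0\big(|\partial\Omega|+\int_\Omega|H|\,d\mu\big)$.
\item Allard's compactness theorem \cite{All}: integral varifolds with locally bounded mass and first variation subconverge to an integral varifold.
\item A consequence of Allard's regularity theorem \cite{All}: there is a $\vartheta\in(0,1)$ such that a nonzero stationary integral $n$-varifold in $\R^N$ is a plane of multiplicity one, provided every ball of sufficiently large radius $r$ has mass at most $(1+\vartheta)b_nr^n$.
\end{itemize}

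\begin{prop}\label{PNstatic}
Suppose $f_i:M_i^n\to\R^N$ are immersions of closed connected manifolds with $R(f_i)=1$ and $\SW(f_i)\to n^n\omega_n$. After passing to a subsequence and applying rigid motions, the following hold.
\begin{enumerate}
\item[(a)] The images $f_i(M_i)$ converge to $S$ in the Hausdorff metric.
\item[(b)] For each $\eta>0$ there is a $\rho>0$ such that $f_i$ is $(\eta,\rho)$-flat for all large $i$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $n\ge3$, the function $g(y)=y^n-1-\frac n2(y^2-1)$ is positive on $[0,\infty)\setminus\{1\}$ and has a nondegenerate zero at $y=1$. It grows like $y^n$, so $|y-1|^n\le Cg(y)$. Take $y=|H|/n$ and integrate. Proposition \ref{PNsharpL2} gives $\int(y^2-1)\,d\mu\ge0$, and we find
\begin{equation}\label{EQHconst}
\int_{M_i}\big||H|-n\big|^n\,d\mu\le C\big(\SW(f_i)-n^n\omega_n\big)\longrightarrow0\,.
\end{equation}
Let $\mu_i$ be the image in $\R^N$ of the area measure of $f_i$. By \eqref{EQHconst},
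\begin{equation}\label{EQHloc}
\vn H_{L^n(f_i^{-1}(E))}\le n\,\mu_i(E)^{\frac1n}+o(1)\qquad\text{uniformly in }E\subset\R^N\,.
\end{equation}

We claim that there is a $\kappa>0$ such that, for large $i$,
\begin{equation}\label{EQlower}
\mu_i(B_r(x))\ge\kappa r^n\qquad\text{for }x\in f_i(M_i)\text{ and }r\le1\,.
\end{equation}
If the $L^n$-norm of $H$ on $f_i^{-1}(B_r(x))$ exceeds $1/(2C_0)$, this follows from \eqref{EQHloc}. Otherwise the Michael--Simon and H\"older inequalities give $\mu_i(B_s(x))^{1-1/n}\le2C_0\frac d{ds}\mu_i(B_s(x))$ for almost every $s<r$, and we integrate.

The images are connected and have mass $\omega_n$, so \eqref{EQlower} bounds their diameters. After translations, the associated varifolds subconverge to a compactly supported integral varifold $V$ of mass $\omega_n$. By \eqref{EQHconst} we have $\vn{\delta V}\le n\vn V$. Theorem \ref{TMalm} shows that $V$ is a unit sphere of multiplicity one, which we may take to be $S$. With \eqref{EQlower}, this proves (a).

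For (b), put $\Theta_i(r)=\sup_{x\in\R^N}\mu_i(B_r(x))/(b_nr^n)$. Choose $\rho_0>0$ such that the corresponding ratio for $S$ is at most $1+\vartheta/2$ when $r\le\rho_0$. We claim that, for large $i$,
\begin{equation}\label{EQupper}
\Theta_i(r)\le1+\vartheta\qquad\text{for all }r\le\rho_0\,.
\end{equation}
If not, then along a subsequence we may define $s_i=\sup\{r\le\rho_0:\Theta_i(r)>1+\vartheta\}$. The weak convergence of $\mu_i$ implies $s_i\to0$. Choose $r_i\in(s_i/2,s_i]$ and $x_i$ with $\mu_i(B_{r_i}(x_i))>(1+\vartheta)b_nr_i^n$. Translate $x_i$ to the origin and dilate by $1/r_i$. The rescaled mass ratios are at most $1+\vartheta$ for radii between $2$ and $\rho_0/r_i$. The $L^n$-norm of $H$ is scale-invariant, so by \eqref{EQHloc} it tends to zero on each fixed ball. A subsequence therefore converges to a nonzero stationary integral varifold, which must be a plane of multiplicity one. But the limit has mass at least $(1+\vartheta)b_n$ in the closed unit ball. This contradiction proves \eqref{EQupper}.

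If (b) fails for some $\eta$, then along a subsequence the flatness condition fails in balls $B_{r_i}(x_i)$ with $x_i\in f_i(M_i)$ and $r_i\to0$. Rescale as before. By \eqref{EQHloc}, \eqref{EQlower} and \eqref{EQupper}, the rescaled varifolds subconverge to a plane. By \eqref{EQlower} their supports converge to it locally in the Hausdorff sense. This is a contradiction.
\end{proof}

Next we show that the flow turns this weak closeness into smooth closeness. Recall that $r(t)=(1-4nct)^{1/4}$.

\begin{prop}\label{PNsmooth}
Suppose $f_i:M_i\times[0,T_i)\to\R^N$ are maximal solutions of \eqref{F} whose initial data satisfy (a) and (b) of Proposition \ref{PNstatic}. There is a $t_0>0$ such that $T_i>t_0$ for large $i$ and the following holds. On each compact subinterval of $(0,t_0]$, for large $i$ the map $f_i(\cdot,t)$ is an embedding onto $r(t)f_{\phi_i(t)}(S)$, and $\phi_i\to0$ smoothly.
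\end{prop}
\begin{proof}
Let $\delta>0$ be small. Take $\eta$ from Theorem \ref{TMflat}, and then $\rho$ from (b). Choose $t_0\le\min\{\eta\rho^4,\delta^4\}$. For large $i$ we have $T_i>t_0$, and both $|A|\le\delta t^{-1/4}$ and \eqref{EQmove} hold on $(0,t_0]$.

By (a), \eqref{EQmove} and $|1-r(t)|\le Ct$, there are $s_i\to0$ such that the image of $f_i(\cdot,t)/r(t)$ lies within $C\delta t^{1/4}$ of $S$ for $s_i\le t\le t_0$. Within distance $3t^{1/4}$ of any of its points, $S$ deviates from its tangent plane by at most $Ct^{1/2}\le C\delta t^{1/4}$. The geodesic argument for \eqref{EQtilt} now shows that the tangent planes of $f_i/r$ are within $C\delta$ of those of $S$ at the nearest points. So the nearest point projection $M_i\to S$ is a covering map. It is a diffeomorphism, because $M_i$ is connected and $S$ is simply connected.

Hence $f_i/r$ parametrises a graph $f_{\phi_i}(S)$ for $s_i\le t\le t_0$, with
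\[
|\phi_i|\le C\delta t^{\frac14}\,,\qquad|\nabla^k\phi_i|\le C_kt^{\frac{1-k}4}\quad\text{for all }k\ge1\,.
\]
The constants are independent of $\delta$ and $i$. The maps $\phi_i$ solve \eqref{EQsphere}, and the time variable $\tau=\int_0^tr^{-4}$ lies between $t/2$ and $2t$. Every subsequence has a further subsequence that converges smoothly on compact subsets of $S\times(0,t_0]$. If $\delta$ was chosen small enough, each such limit vanishes by Lemma \ref{LMunique}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TMmain}]
If no such $\varepsilon_1$ exists, there are maximal solutions $f_i$ with $\SW(f_i(\cdot,0))\to n^n\omega_n$ for which the conclusion fails. Scale so that $R=1$ initially, and apply Propositions \ref{PNstatic} and \ref{PNsmooth}. Put $t_1=t_0/2$ and $\ell=t_0/8$, and take $\beta_1$ from Theorem \ref{TMtrap}. For large $i$, the flow $f_i$ lies in $\SU(\beta_1)$ on $[t_0/4,t_1]$, and $\ell R(t_1)^4\le t_0/4$. So Theorem \ref{TMtrap} gives (i) and (ii), and shows that $\SQ$ is nonincreasing on $[t_1,T_i)$. For Chen's flow this interval contains $[T_i/2,T_i)$, and $R^4$ is convex there by Lemma \ref{LMarea}. The conclusion therefore holds for $f_i$, which is a contradiction.
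\end{proof}

In low dimensions we recover the form of the condition used for curves in \cite{CWW}, together with a gap theorem for the lifespan.

\begin{cor}\label{CYlow}
Let $n\in\{3,4\}$. There is an $\varepsilon_2=\varepsilon_2(n,N)>0$ such that a maximal Chen flow shrinks to a round point if either
\[
\SQ(0)\le n^3+\varepsilon_2\qquad\text{or}\qquad T\ge\frac{nR(0)^4}{4n^3+2\varepsilon_2}\,.
\]
\end{cor}
\begin{proof}
H\"older's inequality gives $\SW\le\omega_n\big(R^4\fint|H|^4\big)^{n/4}\le\omega_n(n\SQ)^{n/4}$. So for small $\varepsilon_2$, Theorem \ref{TMmain} applies from any time at which $\SQ\le n^3+\varepsilon_2$. If there is no such time, Lemma \ref{LMarea} gives $T\le nR(0)^4/(4n^3+4\varepsilon_2)$.
\end{proof}

Finally, neither the exponent in Theorem \ref{TMmain} nor the range of dimensions in Corollary \ref{CYlow} can be improved.

\begin{prop}\label{PNsharp}
There are embeddings of $S^1\times S^{n-1}$ in $\R^{n+1}$ along which $R^p\fint|H|^p\,d\mu\to n^p$ for every $p\in[1,n)$, and along which $\SQ\to n^3$ if $n\ge5$. The flows that start from them cannot converge, with or without rescaling, to a round sphere.
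\end{prop}
\begin{proof}
Write $S$ near one point as the graph of $\psi$ over its tangent plane. Replace $\psi(y)$ by $\chi(|y|/d)\psi(y)$, where $\chi$ is smooth, vanishes on $[0,1]$ and equals one on $[2,\infty)$. Then replace the resulting flat disc of radius $d$ by $d$ times a fixed disc with one handle that is flat near its boundary. The altered part has area $O(d^n)$, and on it $|A|\le C/d$ and $|\nabla A|\le C/d^2$. So $\int|H|^p\,d\mu$ changes by $O(d^{n-p})$, and $\SQ$ changes by $O(d^{n-4})$. Let $d\to0$. The last statement holds because $S^1\times S^{n-1}$ is not diffeomorphic to a sphere.
\end{proof}

\appendix

\section{Calculations for the sharp lower bound}

We prove Proposition \ref{PNsharpL2} by Brendle's form of the Alexandrov--Bakelman--Pucci method with a Gaussian weight \cite{Br}. Scale so that $\fint|H|^2\,d\mu=1$. We must show that $\mu(M)\ge n^n\omega_n$. Define
\[
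G(s,h)=\int_\R(s+hz)_+^n\,e^{-z^2/2}\,dz\,.
\]
This function is convex in $s$, and $\omega_nG(0,1)=(2\pi)^{(n+1)/2}$.

We first show that
\[
I(h)=\int_0^\infty G\Big(\frac{1-h^2}2\,y,\,h\Big)\,y^{n-1}e^{-y^2/2}\,dy
\]
is independent of $h\ge0$. Write $h=\tan\beta$ with $0\le\beta<\pi/2$, and use polar coordinates in the $(y,z)$ half-plane, with angle $\theta$. We have
\[
\frac{1-h^2}2\cos\theta+h\sin\theta=\frac{\cos(\theta-2\beta)}{2\cos^2\beta}\,.
\]
The radial integral does not involve $h$. With $\theta=\beta+s$, the angular integral is
\[
(2\cos^2\beta)^{-n}\int_{|s|<\frac\pi2-\beta}\cos^n(s-\beta)\cos^{n-1}(s+\beta)\,ds\,.
\]
Now $\cos(s-\beta)\cos(s+\beta)=\cos^2\beta-\sin^2s$, and the even part of $\cos(s-\beta)$ is $\cos\beta\cos s$. The substitution $\sin s=\zeta\cos\beta$ turns the angular integral into $2^{-n}\int_{-1}^1(1-\zeta^2)^{n-1}\,d\zeta$. Thus $I(h)=I(1)$. Let $\bar y$ be the mean of the probability measure on $(0,\infty)$ proportional to $y^{n-1}e^{-y^2/2}\,dy$. Jensen's inequality gives
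\begin{equation}\label{EQjensen}
G\Big(\frac{1-h^2}2\,\bar y,\,h\Big)\le G(0,1)\qquad\text{for all }h\ge0\,.
\end{equation}

The function $\psi=\bar y(1-|H|^2)/2$ has mean zero and $M$ is connected, so there is a smooth $u$ with $\Delta u=\psi$. For each $\xi\in\R^N$, the function $u-\IP\xi f$ has a minimum at some point $p$. There $\xi=\nabla u(p)+Y$ with $Y\in N_pM$, and $\nabla^2u-\IP AY\ge0$. At such pairs $(p,Y)$, the map $(p,Y)\mapsto\nabla u(p)+Y$ has Jacobian
\[
\det\big(\nabla^2u-\IP AY\big)\le n^{-n}\big(\psi-\IP HY\big)_+^n\,.
\]
Also $|\xi|\ge|Y|$. The area formula and \eqref{EQjensen} now give
\begin{align*}
(2\pi)^{\frac N2}=\int_{\R^N}e^{-|\xi|^2/2}\,d\xi
&\le n^{-n}\int_M\int_{N_pM}\big(\psi-\IP HY\big)_+^n\,e^{-|Y|^2/2}\,dY\,d\mu\\
&=n^{-n}(2\pi)^{\frac{N-n-1}2}\int_MG(\psi,|H|)\,d\mu
\le(2\pi)^{\frac N2}\,\frac{\mu(M)}{n^n\omega_n}\,.
\end{align*}
This completes the proof.

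\end{document}
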